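\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{conj}[Thm]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{The span of the multiple zeta-star values in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
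Multiple zeta-star values are dense in $(1,+\infty)$. We show that their arithmetic can be recovered from an arbitrarily short interval $I$. We first prove that the $\Q$-span of the multiple zeta-star values in $I$ contains a nonzero ideal of the algebra of all multiple zeta values. We then prove that the values of weight $w$ in $I$ span the space of multiple zeta values of weight $w$ up to codimension $O(d_w/w^c)$, where $d_w$ is Zagier's conjectural dimension and $c>0$. Their motivic lifts span a space of dimension $(1-o(1))d_w$. The same statements hold for the multiple zeta values whose index has any prescribed beginning.

As an application, the values in $I$ generate the field of all multiple zeta values, and $I$ contains transcendental multiple zeta-star values of every sufficiently large weight. Hence the derived set of the transcendental multiple zeta-star values is $[1,+\infty)$.
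\end{abstract}

\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}: 11M32, 11J81, 16T30, 17B01.\\
\emph{Keywords}: Multiple zeta-star values, Kawashima's relation, quasi-symmetric functions, motivic Lie algebra.}

\maketitle

\section{Introduction}\label{int}
An index is a finite sequence ${\bf k}=(k_1,\ldots,k_r)$ of positive integers, and its weight is $k_1+\cdots+k_r$. It is admissible if $k_1\geq2$. In that case it defines a multiple zeta value and a multiple zeta-star value,
\[
\zeta({\bf k})=\sum_{n_1>\cdots>n_r\geq1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\qquad
\zeta^\star({\bf k})=\sum_{n_1\geq\cdots\geq n_r\geq1}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
In weight $w$ the two families span the same $\Q$-vector space $\cZ_w\subset\mathbb R$. We put $\cZ_0=\Q$. Define
\[
d(t)=\sum_{w\geq0}d_wt^w=\frac1{1-t^2-t^3}.
\]
Zagier \cite{zag} conjectured that $\dim\cZ_w=d_w$. The upper bound is due to Terasoma \cite{ter} and to Deligne and Goncharov \cite{DG}. Brown \cite{brow} proved that the space $\cH_w$ of motivic multiple zeta values of weight $w$ has dimension exactly $d_w$.

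Li \cite{lit}, and independently Hirose, Murahara and Onozuka \cite{hmo}, discovered that the multiple zeta-star values are ordered by their indices and are dense in $(1,+\infty)$. Li \cite{lid} extended this zeta-star correspondence to multiple star polylogarithms on the unit circle, and Li and Yang \cite{LY} proposed conjectures on its algebraic points. Under the correspondence, restricting a value to a short interval amounts to prescribing a long initial part of its index.

These density theorems say nothing about the arithmetic nature of the values in a given interval. Explicit evaluations by powers of $\pi$ concern very special indices. The cyclic sum formula \cite{OW} shows that certain finite families contain a transcendental value, but it does not control the beginning of its index. As far as we know, it was open whether every interval contains an irrational multiple zeta-star value. In this paper we show that a single interval determines all multiple zeta values.

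Throughout, $I\subset(1,+\infty)$ is a nonempty open interval. Put
\[
\cZ_w(I)=\mathrm{span}_{\Q}\big\{\zeta^\star({\bf k})\,\big|\,{\bf k}\text{ has weight }w,\ \zeta^\star({\bf k})\in I\big\}.
\]
Let $\cH_w(I)\subset\cH_w$ be the span of the motivic multiple zeta-star values with the same indices. We begin with the existence of an ideal.

\begin{Thm}\label{ideal}
There are an integer $a$ and a nonzero number $\xi\in\cZ_a(I)$ such that
\[
\xi\cdot\cZ_w\subset\cZ_{w+a}(I)\qquad\text{for all }w\geq0.
\]
In particular, $\dim\cZ_{w-a}\leq\dim\cZ_w(I)\leq\dim\cZ_w$ for all $w\geq a$.
\end{Thm}

Thus one number $\xi$ serves for all multiple zeta values at once.

\begin{Cor}\label{trans}
$(i)$ The multiple zeta-star values in $I$ generate the same field as all multiple zeta values.

$(ii)$ For every sufficiently large $w$, the interval $I$ contains a transcendental multiple zeta-star value of weight $w$.

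$(iii)$ The derived set of the set of transcendental multiple zeta-star values is $[1,+\infty)$.
\end{Cor}

The second main result bounds what is lost by restricting to $I$.

\begin{Thm}\label{codim}
There are constants $c,C>0$, depending only on $I$, such that for all $w\geq2$:

$(i)$ $\dim\cZ_w-\dim\cZ_w(I)\leq C\,d_w\,w^{-c}$;

$(ii)$ $\dim\cH_w(I)\geq(1-Cw^{-c})\,d_w$.
\end{Thm}

The interval enters the proofs only through a prefix of the index. Hence there is also a version for ordinary multiple zeta values.

\begin{Thm}\label{prefix}
Let ${\bf p}$ be an admissible index. Theorems \ref{ideal} and \ref{codim} remain true if the family of multiple zeta-star values in $I$ is replaced by the family of all $\zeta^\star({\bf p},{\bf l})$, or by the family of all $\zeta({\bf p},{\bf l})$, where ${\bf l}$ runs over the nonempty indices.
\end{Thm}

The closest earlier results are spanning theorems for particular families. These are Brown's theorem for indices with entries $2$ and $3$ \cite{brow}, the theorem of Hirose, Maesaka, Seki and Watanabe for indices without ones \cite{HMSW}, and Yasuda's theorem for symmetric multiple zeta values \cite{yas}. They give the whole of $\cZ_w$, but they do not allow an arbitrary prefix. We do not obtain the whole space, and we propose the following.

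\begin{conj}
For every $I$, one has $\cZ_w(I)=\cZ_w$ for all sufficiently large $w$.
\end{conj}

Section \ref{sec:kaw} rewrites two relations of Kawashima \cite{kaw} by means of an operator $\delta$ that deletes a block of variables from a quasi-symmetric function. Section \ref{sec:prefix} attaches an ideal to a prefix and shows that the quotient by this ideal is small. Section \ref{sec:exc} finds a second ideal that $\delta$ maps into the first, and deduces Theorem \ref{ideal}. Section \ref{sec:lie} shows that a prefix detects a positive proportion of the motivic Lie algebra, on average over the weights. Section \ref{sec:codim} combines these results to prove Theorem \ref{codim}.

\section{Quasi-symmetric functions and Kawashima's relations}\label{sec:kaw}
Put
\[
\omega_0=\frac{dt}t,\qquad\omega_1=\frac{dt}{1-t},\qquad\omega=\omega_0+\omega_1,\qquad\T=\Q\langle\omega_0,\omega_1\rangle.
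\]
For $u\in\omega_0\T\omega_1$, let $Z(u)$ be the iterated integral of $u$ over $1>t_1>t_2>\cdots>0$. For a nonempty index put
\[
W({\bf k})=\omega_0^{k_1-1}\omega\,\omega_0^{k_2-1}\omega\cdots\omega\,\omega_0^{k_r-1}.
\]
These words form a basis of $\T$, and $\zeta^\star({\bf k})=Z(W({\bf k})\omega_1)$ for admissible ${\bf k}$. Exchanging $\omega_0$ and $\omega$ in $W({\bf k})$ gives the word of the Hoffman dual index ${\bf k}^\vee$.

For a nonzero homogeneous element $\Pi\in\omega_0\T$, define
\[
\cZ_w[\Pi]=\big\{Z(\Pi v\omega_1)\,\big|\,v\in\T,\ \Pi v\omega_1\text{ is homogeneous of degree }w\big\}.
\]
The spans of the two families in Theorem \ref{prefix} are obtained for $\Pi=W({\bf p})\omega$ and for $\Pi=\omega_0^{p_1-1}\omega_1\cdots\omega_0^{p_r-1}\omega_1$. We shall prove everything for a general $\Pi$. By the next lemma, this also covers intervals.

\begin{lem}\label{cylinder}
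There is an admissible index ${\bf p}$ such that $\zeta^\star({\bf p},{\bf l})\in I$ for every index ${\bf l}$.
\end{lem}

\begin{proof}
By the density theorem of \cite{lit,hmo}, some $\zeta^\star({\bf k})$ lies in $I$. As in \cite{lid},
\[
\sum_{m\geq n_1\geq\cdots\geq n_s\geq1}\frac1{n_1^{l_1}\cdots n_s^{l_s}}\leq\prod_{j=2}^m\Big(1-\frac1j\Big)^{-1}=m.
\]
Hence $\zeta^\star({\bf k})<\zeta^\star({\bf k},n,{\bf l})\leq\zeta^\star({\bf k},n-1)$ for $n\geq2$. The upper bound tends to $\zeta^\star({\bf k})$ as $n\to+\infty$. Take ${\bf p}=({\bf k},n)$ with $n$ large.
\end{proof}

Let $\cA=\bigoplus_{n\geq0}\cA_n$ be the algebra of quasi-symmetric functions over $\Q$, and let $\cA_+$ be its part of positive degree. Its elements are evaluated on finite lists $x=(x_1,\ldots,x_M)$ of commuting variables. We write $x_{<i}$, $x_{\geq i}$, and so on, for the evident sublists. A basis of $\cA$ consists of $S_\varnothing=1$ and
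\[
S_{\bf k}(x)=\sum_{i_1\leq\cdots\leq i_r}x_{i_1}^{k_1}\cdots x_{i_r}^{k_r}.
\]
Thus $\dim\cA_n=2^{n-1}$ for $n\geq1$. Evaluation on the concatenation ${\bf xy}$ of two lists makes $\cA$ a connected graded Hopf algebra, with
\begin{equation}\label{coprod}
S_{\bf k}({\bf xy})=\sum_{j=0}^rS_{k_1,\ldots,k_j}({\bf x})\,S_{k_{j+1},\ldots,k_r}({\bf y}).
\end{equation}

For an integer $N\geq0$ put
\[
f(N)=f\Big(\frac1N,\frac1{N-1},\ldots,\frac11\Big).
\]
The generating series of $S_{\bf k}(N)-S_{\bf k}(N-1)$ is the multiple star polylogarithm $\mathrm{Li}^\star_{\bf k}$. These functions are linearly independent over $\mathbb C$ \cite{MPH}. Therefore an element $f\in\cA\otimes\mathbb R$ is determined by the sequence $f(N)$.

For $f\in\cA_+$, define $\widehat f(n)$ by
\[
f(N)=\sum_{n=1}^N(-1)^{n-1}\binom Nn\widehat f(n),\qquad N\geq1.
\]
We use the following theorem from \cite{kaw}; see also \cite{yam}. Part $(i)$ is also due to Hoffman \cite{hof}.

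\begin{Thm}[Kawashima]\label{kawashima}
$(i)$ One has $\widehat{S_{\bf k}}(n)=S_{{\bf k}^\vee}(n)-S_{{\bf k}^\vee}(n-1)$.

$(ii)$ For $f\in\cA_+$, the Newton series $F_f(z)=\sum_{n\geq1}(-1)^{n-1}\widehat f(n)\binom zn$ converges locally uniformly on $\mathrm{Re}\,z>-1$. Moreover, $F_{fg}=F_fF_g$ for $f,g\in\cA_+$.
\end{Thm}

Let $H_n=1+\frac12+\cdots+\frac1n$. Then $F_f(z)=\kappa(f)z+\kappa_2(f)z^2+O(z^3)$, where
\[
\kappa(f)=\sum_{n\geq1}\frac{\widehat f(n)}n,\qquad\kappa_2(f)=-\sum_{n\geq1}\frac{H_{n-1}\widehat f(n)}n.
\]
Part $(i)$ gives
\begin{equation}\label{kappa}
\kappa(S_{\bf k})=Z\big(\omega_0W({\bf k}^\vee)\omega_1\big).
\end{equation}
In particular, $\kappa(\cA_n)=\cZ_{n+1}$ for $n\geq1$. Part $(ii)$ gives
\begin{equation}\label{kawrel}
\kappa(fg)=0,\qquad\kappa_2(fg)=\kappa(f)\kappa(g),\qquad f,g\in\cA_+.
\end{equation}

We shall often sum over marked positions in a list. An \emph{expression with marks} $i_1<\cdots<i_t$ is a $\Q$-linear combination of products
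\[
g_0(x_{<i_1})\,x_{i_1}^{e_1}\,g_1(x_{i_1+1},\ldots,x_{i_2-1})\,x_{i_2}^{e_2}\cdots x_{i_t}^{e_t}\,g_t(x_{>i_t}),
\qquad g_s\in\cA,\quad e_s\geq0.
\]
An expression without marks is an element of $\cA$. The expressions with given marks form an algebra, and two rules hold.
\begin{itemize}
\item[(M1)] An expression remains an expression when a new mark is placed in a given gap. This follows from \eqref{coprod}.
\item[(M2)] If an expression is divisible by $x_{i_s}$, then its sum over all $i_s$ between the neighbouring marks is an expression in the remaining marks. This is clear in the monomial basis of $\cA$, defined by strict inequalities.
\end{itemize}

For $f\in\cA_+$, define the \emph{excision operator} by
\begin{equation}\label{delta}
\begin{split}
(\delta f)(x)={}&\sum_{i<j}x_ix_j\,\frac{f(x_{<i},x_j,x_{>j})-f(x_{<i},x_i,x_{>j})}{x_j-x_i}\\
&+\sum_ix_if(x_{<i})+\sum_ix_if(x_{\geq i}).
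\end{split}
\end{equation}
The quotient is a divided difference of a polynomial. So (M1) and (M2) show that $\delta$ maps $\cA_n$ to $\cA_{n+1}$.

\begin{prop}\label{product}
For $f,g\in\cA_+$, one has $\kappa(f)\kappa(g)=\kappa(\delta(fg))$.
\end{prop}

\begin{proof}
Put $x_i=1/(N+1-i)$ for $1\leq i\leq N$. Then $x_ix_j/(x_j-x_i)=1/(j-i)$. For fixed $e=j-i$, the numerators in \eqref{delta} telescope to $f(N-e)-f(x_{\leq N-e})$. Since $x_{N-e+1}=1/e$, the terms $-f(x_{\leq N-e})/e$ cancel the second sum in \eqref{delta}. Hence
\[
(\delta f)(N)=\sum_{m=1}^{N-1}\frac{f(m)}{N-m}+\sum_{m=1}^N\frac{f(m)}m.
\]
For $n\geq1$ we have the elementary identities
\[
\sum_{m=1}^{N-1}\frac1{N-m}\binom mn=(H_N-H_n)\binom Nn,
\qquad
\sum_{m=1}^N\frac1m\binom mn=\frac1n\binom Nn.
\]
They show that $h=S_1f-\delta f$ satisfies $\widehat h(n)=H_{n-1}\widehat f(n)$. Thus $\kappa(h)=-\kappa_2(f)$. Since $\kappa(S_1f)=0$, we get $\kappa(\delta f)=\kappa_2(f)$. Replace $f$ by $fg$ and apply \eqref{kawrel}.
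\end{proof}

\section{The ideal attached to a prefix}\label{sec:prefix}
Fix a nonzero homogeneous $\Pi\in\omega_0\T$ of degree $n_0$. Write
\[
\Pi=\sum_{\bf q}c_{\bf q}\,\omega_0W({\bf q}^\vee),\qquad f_0=\sum_{\bf q}c_{\bf q}S_{\bf q}\in\cA_{n_0},
\]
and put $\tau_i=f_0(x_{\leq i})-f_0(x_{<i})$. Let $\cP\subset\cA$ be the span of the elements
\begin{equation}\label{Pbasis}
\sum_{{\bf q}=(q_1,\ldots,q_r)}c_{\bf q}\,S_{q_1,\ldots,q_{r-1},q_r+e,{\bf m}}=\sum_i\tau_i\,x_i^e\,S_{\bf m}(x_{\geq i}),
\end{equation}
where $e\geq0$ and ${\bf m}$ is a possibly empty index. The pairs $(e,{\bf m})$ correspond bijectively to the words in $\omega_0,\omega$ that can be appended to $W({\bf q})$. Hence
\[
\dim\cP_n=2^{n-n_0}\quad(n\geq n_0),\qquad\kappa(\cP_n)=\cZ_{n+1}[\Pi].
\]
Let $\cI=\cA\cP$ be the ideal generated by $\cP$. Since $\kappa$ vanishes on $\cA_+^2$,
\begin{equation}\label{kappaI}
\kappa(\cI_n)=\cZ_{n+1}[\Pi].
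\end{equation}

\begin{lem}\label{closure}
$(i)$ The ideal $\cI$ is the set of sums $\sum_i\tau_iG$, where $G$ is an expression with the single mark $i$.

$(ii)$ Let $P\in\cI$. Let $G$ be an expression with marks $i_1<\cdots<i_t$ that is divisible by $x_{i_1}\cdots x_{i_t}$. Fix $s$, and let ${\bf y}$ denote one of the lists $x_{<i_s}$, $x_{\leq i_s}$, $x$. Then
\[
\sum_{i_1<\cdots<i_t}P({\bf y})\,G\in\cI.
\]
\end{lem}

\begin{proof}
For $(i)$, it suffices by \eqref{Pbasis} to show that the products $g(x)x_i^eh(x_{\geq i})$ with $g,h\in\cA$ span the expressions with mark $i$. Take $g$ and $h$ homogeneous. By \eqref{coprod}, the difference $h(x_{\geq i})-h(x_{>i})$ involves only $x_i$ and functions of $x_{>i}$ of degree less than $\deg h$. Likewise, $g(x)-g(x_{<i})$ involves functions of $x_{<i}$ only in degree less than $\deg g$. Induction, first on $\deg h$ and then on $\deg g$, proves the claim.

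For $(ii)$, apply $(i)$ to the list ${\bf y}$ and write $P({\bf y})=\sum_j\tau_jG'$, where $G'$ is an expression in ${\bf y}$ with mark $j$. Since ${\bf y}$ is an initial part of $x$, the factor $\tau_j$ is the same for both lists. Fix $j$, and split the remaining sum according to the position of $j$ among the marks, allowing $j$ to equal one of them. By (M1) and (M2), each part of the sum of $G'G$ is an expression with mark $j$. Now use $(i)$ again.
\end{proof}

For a graded vector space $V$, put
\[
\|V\|=\sum_{n\geq0}2^{-n}\dim V_n.
\]
Then $\|V\otimes V'\|=\|V\|\,\|V'\|$ and $\|\cA\|=+\infty$. The space $\cP$ occupies only a fixed fraction of each degree. The ideal that it generates is much larger.

\begin{prop}\label{small}
One has $\|\cA/\cI\|<+\infty$.
\end{prop}

\begin{proof}
Let $L=\cA_1\oplus\cdots\oplus\cA_{n_0-1}$. By \eqref{coprod} and \eqref{Pbasis}, the coproduct maps $\cP$ into
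\begin{equation}\label{DeltaP}
1\otimes\cP+L\otimes\cA+\cP\otimes\cA.
\end{equation}
It also maps $L$ into $L\otimes\cA+\cA\otimes L$. Hence $\cB=\cA/(\cI+\cA L)$ is a quotient Hopf algebra of $\cA$, and its graded dual $\cB^*$ is a Hopf subalgebra of $\cA^*$. A connected graded Hopf algebra over a field is free over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}. So, as graded vector spaces,
\[
\cA^*\cong\cB^*\otimes E,\qquad E=\cA^*/\cB^*_+\cA^*.
\]
The elements of $\cB^*_+$ vanish on $1$, on $L$ and on $\cP$. By \eqref{DeltaP}, the right ideal $\cB^*_+\cA^*$ vanishes on $\cP$. Therefore $\dim E_n\geq2^{n-n_0}$ for $n\geq n_0$, and
\[
2^{n-1}=\dim\cA_n\geq\sum_{j=0}^{n-n_0}2^{n-j-n_0}\dim\cB_j.
\]
Dividing by $2^{n-n_0}$ and letting $n\to+\infty$ gives $\|\cB\|\leq2^{n_0-1}$.

Finally, $\cA/\cI$ is generated, as a module over the symmetric algebra $\mathrm{Sym}(L)$, by homogeneous lifts of a basis of $\cB$. Since $L$ is finite-dimensional and lies in positive degrees, $\|\mathrm{Sym}(L)\|$ is finite. Thus $\|\cA/\cI\|\leq\|\mathrm{Sym}(L)\|\,\|\cB\|<+\infty$.
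\end{proof}

\section{Excision and transcendental values}\label{sec:exc}
Regard $\cA^{\otimes3}$ as an algebra of functions of three lists ${\bf x},{\bf y},{\bf z}$. Let $\cK\subset\cA^{\otimes3}$ be the ideal generated by
\[
P({\bf x}),\qquad P({\bf xy}),\qquad P({\bf xyz})\qquad(P\in\cI).
\]
Because $\cA$ is a commutative Hopf algebra, the map
\begin{equation}\label{shear}
g_1\otimes g_2\otimes g_3\longmapsto g_1({\bf x})\,g_2({\bf xy})\,g_3({\bf xyz})
\end{equation}
is a graded automorphism of $\cA^{\otimes3}$. On the group $\mathrm{Spec}\,\cA$ it corresponds to $(\gamma_1,\gamma_2,\gamma_3)\mapsto(\gamma_1,\gamma_1\gamma_2,\gamma_1\gamma_2\gamma_3)$. Consequently,
\begin{equation}\label{cube}
\cA^{\otimes3}/\cK\cong(\cA/\cI)^{\otimes3}.
\end{equation}
Let $X$ be one further variable, of degree $1$, and define
\[
\cJ=\big\{f\in\cA\,\big|\,f({\bf x},X,{\bf z})\in\cK[X]\big\}.
\]
Here $f$ is evaluated on the list obtained from ${\bf xyz}$ by replacing the block ${\bf y}$ with $X$. For $e\geq1$, put
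\[
(R_ef)(x)=\sum_ix_i^ef(x_{\leq i}),
\]
so that $R_eS_{\bf k}=S_{{\bf k},e}$.

\begin{prop}\label{Jideal}
$(i)$ $\cJ$ is a nonzero graded ideal of $\cA$, and $\cJ\subset\cI$.

$(ii)$ $\delta\cJ\subset\cI$.

$(iii)$ $R_e\cJ\subset\cJ$ for every $e\geq1$.
\end{prop}

\begin{proof}
For $(i)$, note that $\cJ$ is the kernel of a homomorphism of graded algebras $\cA\to(\cA^{\otimes3}/\cK)[X]$. By \eqref{cube} and Proposition \ref{small},
\[
\big\|(\cA^{\otimes3}/\cK)[X]\big\|=2\,\|\cA/\cI\|^3<+\infty=\|\cA\|.
\]
Hence the kernel is nonzero. Taking $X=0$ and ${\bf y},{\bf z}$ empty shows that $\cJ\subset\cI$.

For $(ii)$, let $f\in\cJ$ and write $f({\bf x},X,{\bf z})=\sum_eK_eX^e$ with $K_e\in\cK$. The first sum in \eqref{delta} is
\[
\sum_e\sum_{i<j}x_ix_j\frac{x_j^e-x_i^e}{x_j-x_i}\,K_e\big(x_{<i},(x_i,\ldots,x_j),x_{>j}\big).
\]
Each $K_e$ becomes a sum of expressions with marks $i<j$, each multiplied by $P(x_{<i})$, $P(x_{\leq j})$ or $P(x)$ for some $P\in\cI$. So the first sum lies in $\cI$ by Lemma \ref{closure}, $(ii)$. The same lemma applies to the second sum, because $f\in\cI$. For the third sum, take ${\bf x}$ empty, ${\bf y}=x_{\leq i}$, $X=x_i$ and ${\bf z}=x_{>i}$. Elements of $\cI$ vanish on the empty list. Thus $f(x_{\geq i})$ is a sum of expressions with mark $i$, each multiplied by some $P(x_{\leq i})$ or $P(x)$, and the lemma applies once more.

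For $(iii)$, Lemma \ref{closure} gives $R_e\cI\subset\cI$. For $f\in\cJ$,
\[
(R_ef)({\bf x},X,{\bf z})=(R_ef)({\bf x})+X^ef({\bf x},X)+\sum_kz_k^e\,f({\bf x},X,{\bf z}_{\leq k}).
\]
The first term lies in $\cK$. Taking ${\bf y},{\bf z}$ empty in the definition of $\cJ$ shows that the coefficients of $f({\bf x},X)$ lie in $\cI$. So the second term lies in $\cK[X]$. By \eqref{shear}, $f({\bf x},X,{\bf z})$ is a sum of terms $X^ng_1({\bf x})g_2({\bf xy})g_3({\bf xyz})$ in which at least one $g_s$ lies in $\cI$. Since
\[
\sum_kz_k^e\,g_3({\bf xyz}_{\leq k})=(R_eg_3)({\bf xyz})-(R_eg_3)({\bf xy}),
\]
the third term lies in $\cK[X]$ as well.
\end{proof}

\begin{prop}\label{conductor}
There is a nonzero homogeneous $Q\in\omega_0\T$ such that
\[
\cZ_n[Q]\cdot\cZ_w\subset\cZ_{n+w}[\Pi]\qquad\text{for all }n,w\geq0.
\]
\end{prop}

\begin{proof}
Choose a nonzero homogeneous element $\sum_{\bf k}b_{\bf k}S_{\bf k}$ of $\cJ$, and put
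\[
Q=\sum_{\bf k}b_{\bf k}\,\omega_0W({\bf k}^\vee)\omega_0.
\]
For every nonempty index ${\bf m}$, the element $f_{\bf m}=\sum_{\bf k}b_{\bf k}S_{{\bf k},{\bf m}}$ lies in $\cJ$ by Proposition \ref{Jideal}, $(iii)$. By \eqref{kappa},
\[
\kappa(f_{\bf m})=Z\big(QW({\bf m}^\vee)\omega_1\big).
\]
Hence $\cZ_n[Q]\subset\kappa(\cJ_{n-1})$. The case $w=0$ follows from $\cJ\subset\cI$ and \eqref{kappaI}, and $\cZ_1=0$.

Let $w\geq2$, $f\in\cJ_{n-1}$ and $g\in\cA_{w-1}$. Then $fg\in\cJ$. Proposition \ref{product} and Proposition \ref{Jideal}, $(ii)$, give
\[
\kappa(f)\kappa(g)=\kappa(\delta(fg))\in\kappa(\cI_{n+w-1})=\cZ_{n+w}[\Pi].
\]
Since $\kappa(\cA_{w-1})=\cZ_w$, this proves the assertion.
\end{proof}

It remains to show that the real numbers produced in this way are not all zero.

\begin{lem}\label{nonzero}
If $Q\in\omega_0\T$ is nonzero and homogeneous, then $Z(Q\omega_0^j\omega_1)\neq0$ for some $j\geq0$.
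\end{lem}

\begin{proof}
Write $Q=\sum_{\bf l}b_{\bf l}W({\bf l})$, where the indices ${\bf l}=(l_1,\ldots,l_s)$ are admissible and have the same weight. Consider the tails
\[
T_{\bf l}(n)=\sum_{n_1\geq\cdots\geq n_s\geq n}\frac1{n_1^{l_1}\cdots n_s^{l_s}},\qquad T=\sum_{\bf l}b_{\bf l}T_{\bf l}.
\]
Then, with absolute convergence,
\[
Z(Q\omega_0^j\omega_1)=\sum_{n\geq1}\frac{T(n)-T(n+1)}{n^j}.
\]
Suppose that this vanishes for every $j$. Letting $j\to+\infty$ shows successively that all numerators vanish. Since $T(n)\to0$, we get $T=0$.

On the other hand, with $T_\varnothing=1$,
\[
\sum_{i=0}^sT_{l_1,\ldots,l_i}(N+1)\,S_{l_{i+1},\ldots,l_s}(N)=\zeta^\star({\bf l}).
\]
The antipode $\mathsf S$ of $\cA$ satisfies $\sum_i\mathsf S(S_{l_1,\ldots,l_i})S_{l_{i+1},\ldots,l_s}=0$. By induction on $s$, it follows that
\[
T_{\bf l}(N+1)=(\mathsf SS_{\bf l})(N)+g_{\bf l}(N),
\]
where $g_{\bf l}\in\cA\otimes\mathbb R$ has degree less than the weight of ${\bf l}$. An element of $\cA\otimes\mathbb R$ is determined by its values at all $N$. So $T=0$ forces $\mathsf S(\sum b_{\bf l}S_{\bf l})=0$. This is impossible, because $\mathsf S$ is bijective.
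\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
For any $\Pi$, Proposition \ref{conductor} and Lemma \ref{nonzero} give an integer $a$ and a nonzero $\xi\in\cZ_a[Q]$ such that $\xi\cZ_w\subset\cZ_{w+a}[\Pi]$ for all $w\geq0$. For $\Pi=W({\bf p})\omega$, with ${\bf p}$ as in Lemma \ref{cylinder}, one has $\cZ_{w+a}[\Pi]\subset\cZ_{w+a}(I)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trans}]
Every multiple zeta value $\theta$ equals $(\xi\theta)/\xi$, which proves $(i)$. For every $j\geq0$,
\[
\xi\pi^{2j}\in\cZ_{a+2j}(I),\qquad\xi\zeta(3)\pi^{2j}\in\cZ_{a+3+2j}(I).
\]
Since $\pi$ is transcendental, each of these two sequences has at most one algebraic term. So for all large $w$ the space $\cZ_w(I)$ contains a transcendental number, and one of the values that span it is transcendental. This proves $(ii)$. Part $(iii)$ follows, because $I$ is arbitrary and all multiple zeta-star values exceed $1$.
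\end{proof}

\section{Cyclic words and the motivic Lie algebra}\label{sec:lie}
Proposition \ref{conductor} gives much more than a principal ideal. To measure the ideal generated by the spaces $\cZ_n[Q]$, we study them modulo products. We use the following standard facts; see \cite{brow,DG,dri}.

\begin{itemize}
\item[(F1)] The algebra $\cH=\bigoplus_w\cH_w$ is a graded polynomial algebra with Hilbert series $d(t)$. The map $Z$ lifts to a graded surjection $Z^{\mathfrak m}:\omega_0\T\omega_1\to\cH_+$, and the period homomorphism sends $Z^{\mathfrak m}(u)$ to $Z(u)$.
\item[(F2)] Let $\g$ be the graded dual of $\cH_+/(\cH_+^2+\Q\zeta^{\mathfrak m}(2))$. Let $e_0,e_1$ be the basis dual to $\omega_0,-\omega_1$. Each $\psi\in\g_w$ is identified with a Lie polynomial $\psi(e_0,e_1)$ of degree $w$, whose pairing with $u\in\omega_0\T\omega_1$ is $\psi(Z^{\mathfrak m}(u))$. In this way $\g$ is a Lie subalgebra of the Grothendieck--Teichm\"uller Lie algebra. In particular, with $e_\infty=-e_0-e_1$,
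\[
[e_1,\psi(e_0,e_1)]+[e_\infty,\psi(e_0,e_\infty)]=0.
\]
The derivations $D_\psi:e_0\mapsto0$, $e_1\mapsto[e_1,\psi]$ satisfy $[D_\sigma,D_\psi]=D_{\{\sigma,\psi\}}$, where $\{\,,\}$ is the bracket of $\g$.
\item[(F3)] For each $n\geq1$ there is an element $\sigma_{2n+1}\in\g_{2n+1}$ equal to $\mathrm{ad}_{e_0}^{2n}(e_1)$ modulo terms of degree at least $2$ in $e_1$.
\end{itemize}

Put $A=e_1$ and $B=e_\infty$, and let $\la,\lb\in\T$ be the dual basis. In this section all words are words in $\la,\lb$. A polynomial in $A,B$ is viewed as a linear form on $\T$. For $\psi\in\g_w$, put
\[
\alpha_\psi=\psi(e_0,e_1),\qquad\beta_\psi=\psi(e_0,e_\infty),\qquad h_\psi=A\alpha_\psi+B\beta_\psi.
\]
By (F2), $D_\psi A=[A,\alpha_\psi]$, $D_\psi B=[B,\beta_\psi]$, and $h_\psi=\alpha_\psi A+\beta_\psi B$. The last equality says that $h_\psi$ is invariant under rotation of words. Also $h_\psi(\la u)=\psi(u)$, so $h_\psi$ determines $\psi$.

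The next lemma is a form of the description of special derivations by cyclic words, due to Drinfeld and Kontsevich; see \cite[Section 5]{gon}. We include the short computation. For a word $u$, let $u_{\rm in}$ and $u_{\rm fin}$ be its first and last letters.

\begin{lem}\label{bracket}
Let $\sigma\in\g_r$ and $\psi\in\g_w$. Then $h_{\{\sigma,\psi\}}$ is the sum of the $r+w+1$ rotations of
\[
\Omega=[A,\alpha_\sigma]\alpha_\psi+[B,\beta_\sigma]\beta_\psi=[A,\alpha_\sigma](\alpha_\psi-\beta_\psi).
\]
Equivalently, for a word $U$ of length $r+w+1$,
\begin{equation}\label{window}
h_{\{\sigma,\psi\}}(U)=\sum h_\sigma(u)\,h_\psi\big((u_{\rm in}-u_{\rm fin})v\big).
\end{equation}
The sum is over the $r+w+1$ rotations of $U$, each written as $uv$ with $u$ of length $r+1$.
\end{lem}

\begin{proof}
Let $\equiv$ denote equality modulo commutators. Then
\[
\Omega\equiv A[\alpha_\sigma,\alpha_\psi]+B[\beta_\sigma,\beta_\psi],
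\]
which is antisymmetric in $\sigma,\psi$. Rotation invariance of $h_\psi$ gives $D_\sigma h_\psi\equiv(w+1)\Omega$. Hence
\[
AD_\sigma\alpha_\psi+BD_\sigma\beta_\psi\equiv w\Omega,
\qquad
AD_\psi\alpha_\sigma+BD_\psi\beta_\sigma\equiv-r\Omega.
\]
Computing $[D_\sigma,D_\psi]$ on $A$ gives $\alpha_{\{\sigma,\psi\}}=[\alpha_\sigma,\alpha_\psi]+D_\sigma\alpha_\psi-D_\psi\alpha_\sigma$, and similarly for $\beta$. Therefore $h_{\{\sigma,\psi\}}\equiv(r+w+1)\Omega$. Summing the rotations of both sides proves the first assertion.

The coefficient of $u$ in $[A,\alpha_\sigma]$ is $h_\sigma(u)$ times the coefficient of $\la$ in $u_{\rm in}-u_{\rm fin}$. The same holds for $[B,\beta_\sigma]$ and $\lb$. This gives \eqref{window}.
\end{proof}

We first show that every pattern occurs somewhere in $\g$. The proof uses the polynomial form of the depth-graded bracket, as in \cite{gon,brow2}.

\begin{lem}\label{allfactors}
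For every nonzero homogeneous $V\in\T$, there are a homogeneous $\sigma\in\g$ and a word $u$ such that $h_\sigma(Vu)\neq0$.
\end{lem}

\begin{proof}
Suppose that $\psi$ is homogeneous and that $h_\psi$ vanishes on all words with fewer than $s$ letters $\la$. Put
\[
f_\psi(t_1,\ldots,t_s)=\sum_{m_1,\ldots,m_s\geq0}h_\psi(\lb^{m_1}\la\cdots\lb^{m_s}\la)\,t_1^{m_1}\cdots t_s^{m_s}.
\]
Let $\mathcal F_s$ be the set of polynomials obtained in this way. By (F3), $\alpha_{\sigma_{2n+1}}$ equals $\mathrm{ad}_B^{2n}(A)$ modulo terms of degree at least $2$ in $A$. In particular, $(t_1-t_2)^2\in\mathcal F_2$.

Let $f=f_\psi\in\mathcal F_s$ with $s\geq2$, and apply Lemma \ref{bracket} with $\sigma=\sigma_{2n+1}$. Then $\Omega$ has degree at least $s+1$ in $A$, and its part of degree $s+1$ comes from $[A,\mathrm{ad}_B^{2n}(A)]\alpha_\psi$. Hence $\mathcal F_{s+1}$ contains
\begin{equation}\label{depth}
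\sum_{i\in\mathbb Z/(s+1)}(t_i-t_{i+1})^{2n}\big(f^{(i)}-f^{(i+1)}\big),\qquad n\geq1,
\end{equation}
where $f^{(i)}$ is $f$ evaluated at $t_1,\ldots,t_{s+1}$ with $t_i$ omitted.

We prove the following claim by induction on $s\geq0$. Let $\Lambda$ be a nonzero finite linear combination of coefficient functionals on $\Q[t_1,\ldots,t_s]$. Then there is $f\in\mathcal F_{s+2}$ such that $\Lambda f\in\Q[t_{s+1},t_{s+2}]$ depends on $t_{s+1}$.

For $s=0$, take $f=(t_1-t_2)^2$. Let $s\geq1$. Choose $\lambda\in\Q^\times$ such that $\Lambda'(g)=\Lambda(e^{\lambda t_s}g)$ is nonzero on $\Q[t_1,\ldots,t_{s-1}]$. Let $f\in\mathcal F_{s+1}$ be given by the claim for $\Lambda'$. Multiply \eqref{depth} by $\lambda^{2n}/(2n)!$ and sum over $n$. The term $n=0$ is zero, so the result is
\[
G=\sum_{i\in\mathbb Z/(s+2)}\cosh\big(\lambda(t_i-t_{i+1})\big)\big(f^{(i)}-f^{(i+1)}\big).
\]
Now $\Lambda G$ is an exponential polynomial in $t_{s+1},t_{s+2}$. The exponential $e^{-\lambda t_{s+1}}$ arises only from $i=s$. Its polynomial coefficient is
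\[
\tfrac12\Lambda'\big(f^{(s)}\big)-\tfrac12\Lambda\big(e^{\lambda t_s}f^{(s+1)}\big).
\]
The first term depends on $t_{s+1}$ and the second does not, so this coefficient is nonzero. Hence $\Lambda G$ depends on $t_{s+1}$. The same is then true for the image under $\Lambda$ of one of the polynomials \eqref{depth}. This proves the claim.

Finally, let $s$ be the largest number of letters $\la$ in a word of $V\la$. The words with exactly $s$ such letters define a functional $\Lambda\neq0$. Choose $f_\sigma\in\mathcal F_{s+2}$ such that some monomial $t_{s+1}^mt_{s+2}^{m'}$ has a nonzero coefficient in $\Lambda f_\sigma$. This coefficient equals $h_\sigma(V\la\lb^m\la\lb^{m'}\la)$, because the other words of $V\la$ contribute zero.
\end{proof}

Let $P\in\T$ be nonzero and homogeneous. We say that $\psi\in\g_w$ \emph{avoids} $P$ if $h_\psi(Pv)=0$ for every word $v$. Let $g_w=\dim\g_w$, and let $r_w$ be the codimension in $\g_w$ of the space of elements avoiding $P$.

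\begin{prop}\label{rank}
There are positive integers $m_1,\ldots,m_k$ such that, for all sufficiently large $w$,
\[
g_w\leq r_w+r_{w+m_1}+\cdots+r_{w+m_k}+w+2.
\]
\end{prop}

\begin{proof}
Let $\ell=\deg P$. After scaling, some word $P_0$ has coefficient $1$ in $P$. By Lemma \ref{allfactors}, finitely many linear forms
\[
V\longmapsto h_{\sigma^{(\nu)}}(Vu_\nu),\qquad1\leq\nu\leq k,
\]
span the dual of $\T_{2\ell+2}$. Here $\sigma^{(\nu)}\in\g_{m_\nu}$, and $u_\nu$ is a word of length $m_\nu-2\ell-1$. Let $w>\max m_\nu$. It suffices to show that the space of $\psi\in\g_w$ for which $\psi$ and all $\{\sigma^{(\nu)},\psi\}$ avoid $P$ has dimension at most $w+2$.

Let $\psi$ lie in this space. Let $v$ be a word of length $w$ that begins with $\lb$ and ends with $\la$. Put
\[
U_\nu=\la Pu_\nu P\lb\cdot v.
\]
Then $h_{\{\sigma^{(\nu)},\psi\}}(U_\nu)=0$. Expand this by \eqref{window}, as a sum over the windows of $m_\nu+1$ cyclically consecutive positions of $U_\nu$.

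A window that misses one of the two copies of $P$ contributes zero, since $\psi$ avoids $P$. As $w>m_\nu$, no window can meet both copies by passing through $v$. Thus only the window $\la Pu_\nu P\lb$ and its shifts by $j$ places, with $|j|\leq\ell$, remain. Expand both copies of $P$ into words, and rotate each window so that it ends with $u_\nu$. We obtain
\begin{equation}\label{junction}
\sum_\mu\gamma_\mu\,h_{\sigma^{(\nu)}}(V_\mu u_\nu)=0,
\end{equation}
where $\mu$ records the shift $j$ and the two chosen words. The word $V_\mu$ has length $2\ell+2$. The number $\gamma_\mu$ is the product of two coefficients of $P$ and a value of $h_\psi$. Neither $V_\mu$ nor $\gamma_\mu$ depends on $\nu$. Since \eqref{junction} holds for all $\nu$, we conclude that $\sum_\mu\gamma_\mu V_\mu=0$ in $\T$.

Consider the coefficient of $P_0\lb\la P_0$ in this identity. For a shift to the right, the letter of $V_\mu$ in position $\ell+2$ is the first letter of $v$, which is $\lb$. For a shift to the left, the letter in position $\ell+1$ is the last letter of $v$, which is $\la$. So only $j=0$ contributes, and we get
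\[
h_\psi(\la v)=h_\psi(\lb v).
\]
Exchanging $\la$ and $\lb$ in the construction gives the same equality when $v$ begins with $\la$ and ends with $\lb$.

Thus, in a cyclic word, a letter whose two neighbours differ can be changed without changing the value of $h_\psi$. Such a change moves the boundary between two adjacent blocks of equal letters by one place. These moves connect any two nonconstant cyclic words of length $w+1$ with the same number of blocks. Hence $h_\psi$ is determined by at most $(w+1)/2+2\leq w+2$ of its values.
\end{proof}

\section{The codimension estimate}\label{sec:codim}
We now pass from indecomposable elements to the whole algebra.

\begin{prop}\label{quotient}
Let $Q\in\omega_0\T$ be nonzero and homogeneous. Let $\mathcal R$ be the quotient of $\cH$ by the ideal generated by $Z^{\mathfrak m}(Q\T\omega_1)$. Then there are $c,C>0$ such that $\dim\mathcal R_w\leq Cd_ww^{-c}$ for all $w\geq2$.
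\end{prop}

\begin{proof}
Take $P=\omega_1\la Q$. By rotation invariance,
\[
h_\psi(Pv)=h_\psi(\la Qv\omega_1)=\psi(Qv\omega_1).
\]
So $r_w$ is the dimension of the weight $w$ part of the image of $Z^{\mathfrak m}(Q\T\omega_1)$ in $\cH_+/(\cH_+^2+\Q\zeta^{\mathfrak m}(2))$. Consequently, $\mathcal R$ is generated by $\zeta^{\mathfrak m}(2)$ and by $g_j-r_j$ elements in each weight $j\geq3$. By (F1),
\begin{equation}\label{euler}
d(t)=(1-t^2)^{-1}\prod_{j\geq3}(1-t^j)^{-g_j}.
\end{equation}
Therefore $\dim\mathcal R_w\leq b_w$, where
\[
b(t)=\sum_{w\geq0}b_wt^w=(1-t^2)^{-1}\prod_{j\geq3}(1-t^j)^{-(g_j-r_j)}.
\]

Let $\rho\in(0,1)$ be the root of $\rho^2+\rho^3=1$. It is the unique pole of $d(t)$ of smallest modulus, and it is simple. Thus $d_w\asymp\rho^{-w}$ for $w\geq2$. Put $t=\rho e^{-1/w}$, so that $d(t)\asymp w$. Since $g_j\leq d_j$, the series $\sum_jg_j\rho^{2j}$ converges. Hence \eqref{euler} gives
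\[
\sum_jg_jt^j=\log w+O(1).
\]
Multiply the inequality of Proposition \ref{rank} in weight $j$ by $t^j$, and sum over $j$. As $\rho/e\leq t\leq\rho$, we obtain $\sum_jr_jt^j\geq c\log w-O(1)$ for some $c>0$. It follows that
\begin{equation}\label{bt}
b(t)=d(t)\prod_j(1-t^j)^{r_j}\leq d(t)\exp\Big(-\sum_jr_jt^j\Big)=O(w^{1-c}).
\end{equation}

The coefficients of the logarithmic derivative of $b$ are nonnegative and bounded by those of the logarithmic derivative of $d$. The $j$-th of the latter is $O(\rho^{-j})$. Hence $wb_w=O\big(\sum_{i<w}\rho^{i-w}b_i\big)$. By \eqref{bt},
\[
w\,b_w\rho^w=O\Big(\sum_{i<w}b_i\rho^i\Big)=O\big(b(\rho e^{-1/w})\big)=O(w^{1-c}).
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{codim} and \ref{prefix}]
Let $\Pi\in\omega_0\T$ be nonzero and homogeneous, and let $Q$ be given by Proposition \ref{conductor}. By that proposition, the period map induces a surjection $\mathcal R_w\to\cZ_w/\cZ_w[\Pi]$. Proposition \ref{quotient} therefore gives
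\[
\dim\cZ_w-\dim\cZ_w[\Pi]\leq Cd_ww^{-c}.
\]

The only relations among multiple zeta values used in the proof of Proposition \ref{conductor} are Kawashima's relations \eqref{kawrel}. All other steps are identities in $\cA$. Kaneko and Yamamoto \cite[Section 6]{KY} showed that Kawashima's relations follow from duality and the regularized double shuffle relations. These hold in $\cH$, since motivic multiple zeta values satisfy the associator relations; see \cite{fur}. Hence Proposition \ref{conductor} holds with $Z^{\mathfrak m}$ in place of $Z$. The weight $w$ part of $Z^{\mathfrak m}(\Pi\T\omega_1)$ thus has codimension at most $\dim\mathcal R_w\leq Cd_ww^{-c}$ in $\cH_w$.

Theorem \ref{codim} follows by taking $\Pi=W({\bf p})\omega$, with ${\bf p}$ as in Lemma \ref{cylinder}. The estimates above and the construction of $\xi$ in Section \ref{sec:exc} are valid for every $\Pi$. Applying them to $W({\bf p})\omega$ and to $\omega_0^{p_1-1}\omega_1\cdots\omega_0^{p_r-1}\omega_1$, for an arbitrary admissible ${\bf p}$, proves Theorem \ref{prefix}.
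\end{proof}

\end{document}
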